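\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bth}{\bs{\theta}}
\newcommand{\bh}{\bs{h}}
\newcommand{\bx}{\bs{x}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bt}{\bs{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
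\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Optimal Bounds for Randomized Testing of Global Identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global identifiability in an ODE model can be tested by choosing parameter values at random and solving for all values that give the same truncated output. Hong, Ovchinnikov, Pogudin, and Yap proved that, for $k$ locally identifiable parameters, the test is correct outside a hypersurface of degree at most $(k+2)D$, where $D$ is the degree of the prolonged model. We remove the local identifiability hypothesis, lower the bound to $2D-3$, and show that this is optimal for every $D\ge2$. We then consider all parameters at once, in the space from which the sample is drawn. For polynomial models of degree $d\ge2$ with $s$ unknowns, the optimal degree is exactly
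\[
\prod_{j=1}^{s+1}\bigl(1+j(d-1)\bigr)-\binom{s+2}{2}(d-1)-1 .
\]
For rational models, we determine it up to a factor $O(s)$. Finally, for quadratic models, we show that random integers with $\log_2 s!+O(\log s)$ bits are sufficient and, in the worst case, necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A parameter of a system of ordinary differential equations is globally identifiable if, for generic parameter values and inputs, the observed outputs determine it uniquely. Computing with generic values is expensive, so in practice they are replaced by random ones. One picks integers for the parameters and for the Taylor coefficients of the input, computes the first Taylor coefficients of the outputs, and asks whether other parameter values give the same coefficients. We call this the \emph{sampling test}.

The test gives wrong answers at special points. Its probability guarantee comes from a bound on the degree of a hypersurface containing these points, and this bound dictates how large the random integers must be. Our aim is to find the best possible bound.

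The earlier work falls into three groups.

\begin{itemize}
\item \emph{Truncation.} The use of Taylor coefficients goes back to Pohjanpalo~\cite{Poh}. Sedoglavic~\cite{Sed} used them to decide local identifiability in randomized polynomial time. Hong, Ovchinnikov, Pogudin, and Yap~\cite[Theorem~3.16]{HOPY} showed where the series may be truncated for global identifiability. See~\cite{DPR} for a recent refinement.

\item \emph{Probability bounds.} The probabilistic criterion~\cite[Theorem~4.2]{HOPY} applies to a set $\bth^{\#}$ of locally identifiable parameters. It gives an exceptional hypersurface of degree at most $(2+|\bth^{\#}|)D$, where $D$ is the degree of the variety defined by the truncated system. It underlies the correctness theorem~\cite[Theorem~5.5]{HOPY} for the software SIAN. For a model of degree $d$ with $s$ unknowns (parameters and initial conditions), the resulting sampling range can exceed $d^{s^2}$. The treatment of non-identifiable parameters in~\cite{IOPS} relies on the same bound. Dong, Goodbrake, Harrington, and Pogudin~\cite[Theorem~3.3]{DGHP} test membership in a field generated by rational functions of degree $\delta$ in $s$ variables with a range of order $\delta^{s+3}$. For a polynomial model without input, this can be applied to the derivatives of the outputs, with $\delta=d+s(d-1)$.

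\item \emph{Input-output equations.} Mukhina and Pogudin~\cite{MP1,MP2} bound the support of the minimal differential equation of an output using the product of the degrees of its derivatives. Jeronimo and Lanciano~\cite{JL} treat models with inputs. The same product will appear here.
\end{itemize}

We know of no earlier lower bounds for the quantities in the second group. To state our results, put
\begin{equation}\label{eq:BM}
B(s,d):=\prod_{j=1}^{s+1}\bigl(1+j(d-1)\bigr),\qquad
M(s,d):=B(s,d)-\binom{s+2}{2}(d-1)-1 .
\end{equation}

\begin{enumerate}[(1)]
\item The criterion of~\cite{HOPY} holds for every set of parameters, locally identifiable or not, with $2D-3$ in place of $(2+|\bth^{\#}|)D$. This is optimal for every $D\ge2$ (Theorems~\ref{thm:geom} and~\ref{thm:geomsharp}).

\item For a polynomial model, one hypersurface of degree at most $M(s,d)$ in the sample space serves all parameters and all valid truncation orders. This is optimal for every $s\ge1$ and $d\ge2$, even with one input and one output. For a rational model, degree $2(s+2)B(s,d)$ suffices (Theorems~\ref{thm:model} and~\ref{thm:modelsharp}). These numbers are smaller than $(d+s(d-1))^{s+3}$ by a factor exponential in $s$.

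\item For a polynomial model, integers from $[1,\lceil B(s,d)/(1-p)\rceil]$ give the correct answer with probability at least $p$ (Theorem~\ref{thm:correct}). Here $B(s,2)=(s+2)!$, and some quadratic models need a range of order $s!/s^2$ (Theorem~\ref{thm:integers}).
\end{enumerate}

Two gaps remain. For rational models, the optimal degree is determined only up to a factor $O(s)$. For the range of integers, as opposed to the degree, our lower bound matches the dependence on $s$ but says nothing about the dependence on $d$. Also, (2) and (3) are worst-case bounds, and for a particular model with few states a bound through $D$ can be smaller.

For (1), a primitive element supplies one common denominator for all the parameters. For (2), we study the variety of pairs of parameter vectors that agree on a transcendence basis of the data, as in the approach to field membership of Ollivier~\cite{Oll} and M\"uller-Quade and Steinwandt~\cite{MQS}. Each failure of the test is charged to one component of this variety, so a single B\'ezout count pays for all of them. Blowing up the diagonal makes the count exact. The resulting expression is the classical degree of a double point divisor (see~\cite[Chapter~9]{Ful}). To attain it with a differential model, we arrange that the input acts as a general linear projection.

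Section~\ref{sec:problem} states the problem, and Section~\ref{sec:prep} collects the algebraic tools. The upper bounds are proved in Section~\ref{sec:crit} and the lower bounds in Section~\ref{sec:opt}. Section~\ref{sec:alg} gives the algorithm.

\section{Identifiability Problem}\label{sec:problem}

\subsection{Conventions}

All varieties are over $\CC$, and ``general'' means outside a proper Zariski closed subset. The degree of a variety is the sum of the degrees of the projective closures of its irreducible components. We use two facts from~\cite{Hei}.

\begin{enumerate}[(H1)]
\item $\deg(X\cap Y)\le\deg X\cdot\deg Y$.
\item The closure of the image of $X$ under a linear map has degree at most $\deg X$. If this image is not dense, then a nonzero polynomial of degree at most $\deg X$ vanishes on it.
\end{enumerate}

\subsection{Models and identifiability}

As in~\cite{HOPY}, a \emph{model} is a system
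\[
\Sigma:\qquad \bx'=\frac{\bs F(\bx,\bs\mu,u)}{Q(\bx,\bs\mu,u)},\qquad
\bs y=\frac{\bs G(\bx,\bs\mu,u)}{Q(\bx,\bs\mu,u)}
\]
with states $\bx$, constant parameters $\bs\mu$, an input $u$ (which may be absent), and outputs $\bs y=(y_1,\ldots,y_m)$. The $F_i$, $G_i$, and $Q$ are polynomials. The initial conditions are unknown, and we denote them by the same letters as the states. The entries of $\bth=(\bs\mu,\bx)=(\theta_1,\ldots,\theta_s)$ are all called parameters. The model is \emph{polynomial} if $Q=1$. It has \emph{degree at most $d$}, where $d\ge2$, if $\deg F_i\le d$, $\deg G_i\le d$, and $\deg Q\le d-1$. Thus $d$ bounds the degrees of $Qx_i'-F_i$ and $Qy_i-G_i$.

\begin{notation}
\begin{enumerate}[(a)]
\item Let $\cR:=\CC[\bth,u,u',\ldots][1/Q]$, with the derivation $\cL$ given by $\cL\bs\mu=0$, $\cL\bx=\bs F/Q$, and $\cL u^{(j)}=u^{(j+1)}$. Put $y_i^{(j)}:=\cL^j(G_i/Q)\in\cR$.
\item Let $\cE$ be the field generated over $\CC$ by all $u^{(j)}$ and $y_i^{(j)}$.
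\item A tuple $\bh\in\mathbb Z_{\ge0}^m$ is \emph{admissible} if the $y_i^{(j)}$ with $j<h_i$ are algebraically independent over $\CC(u,u',\ldots)$, and become dependent when any one $y_i^{(h_i)}$ is added. Then $r:=h_1+\cdots+h_m\le s$. We write $\bh'>\bh$ if $h_i'>h_i$ for all $i$. The least such tuple is $\bh+\bs1$.
\item Put $\delta_j:=1+(j+1)(d-1)$. Then $\delta_j\ge2$, and
\[
B(s,d)=\delta_0\cdots\delta_s,\qquad M(s,d)=\delta_0\cdots\delta_s-1-\sum_{j=0}^s(\delta_j-1).
\]
\end{enumerate}
\end{notation}

A parameter $\theta_i$ is \emph{globally identifiable} if, for generic $\hat\bth$ and a generic analytic input, every $\tilde\bth$ that produces the same output has $\tilde\theta_i=\hat\theta_i$. It is \emph{locally identifiable} if only finitely many values $\tilde\theta_i$ occur. See~\cite[Definition~2.5]{HOPY} for the formal definition. We need only its algebraic form.

\begin{proposition}[{\cite[Proposition~3.4 and Lemma~3.18]{HOPY}}]\label{prop:known}
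\leavevmode
\begin{enumerate}[(i)]
\item A parameter is globally identifiable if and only if it belongs to $\cE$. It is locally identifiable if and only if it is algebraic over $\cE$.
\item If $\bh$ is admissible, then $\cE$ is generated over $\CC(u,u',\ldots)$ by the $y_i^{(j)}$ with $j\le h_i$.
\end{enumerate}
\end{proposition}

\subsection{Problem statement and an example}

Fix an admissible $\bh$. Put $\bu:=(u,\ldots,u^{(s)})$ and $N:=2s+1$. A \emph{sample} is a point $a=(\hat\bth,\hat\bu)\in\Af^N$. If $Q(a)\ne0$, define
\[
S_{\bh'}(a):=\bigl\{\tilde\bth\in\CC^s \bigm| Q(\tilde\bth,\hat\bu)\neq0,\ \ y_i^{(j)}(\tilde\bth,\hat\bu)=y_i^{(j)}(\hat\bth,\hat\bu)\text{ for all $i$ and $j<h_i'$}\bigr\}.
\]
Derivatives of $u$ of order above $s$, if they occur, are given arbitrary fixed values. The sampling test \emph{accepts} $\theta_i$ if $\tilde\theta_i=\hat\theta_i$ throughout $S_{\bh'}(a)$. This is the test in Step~4 of~\cite[Algorithm~1]{HOPY}.

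\begin{definition}
A sample $a$ is \emph{reliable} if $Q(a)\neq0$ and the test accepts exactly the globally identifiable parameters, for every $\bh'>\bh$ and all values of the higher derivatives of $u$.
\end{definition}

\begin{problem}
Find the least degree of a nonzero polynomial that vanishes at all unreliable samples, in the worst case over all models of a given size.
\end{problem}

\begin{example}\label{ex:quad}
Let $D\ge2$, and let $\alpha\in\CC[\mu_1]$ be monic and squarefree of degree $D-2$. Consider
\[
x'=0,\qquad y_1=\mu_1,\qquad y_2=\mu_2,\qquad y_3=\alpha x^2+\mu_2^{D-1}x .
\]
The tuple $\bh=(1,1,1)$ is admissible, and $x$ has degree two over $\cE$. So $x$ is locally but not globally identifiable. The test wrongly accepts $x$ whenever exactly one of $\alpha$ and $2\alpha x+\mu_2^{D-1}$ vanishes. In the first case the second root has gone to infinity, and in the second case the two roots coincide.
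\end{example}

\section{Algebraic Preparation}\label{sec:prep}

\subsection{Slices and finite projections}

\begin{lemma}\label{lem:slice}
Let $X$ be an irreducible locally closed subvariety of an affine space, $X^\circ\subset X$ a nonempty open subset, and $X\to Z$ a dominant morphism. The intersection of $X$ with $\dim X-\dim Z$ general hyperplanes has an irreducible component $X'$ that meets $X^\circ$, has dimension $\dim Z$, and dominates $Z$.
\end{lemma}

\begin{proof}
The hyperplanes meet a general fiber of $X^\circ\to Z$ in a nonempty finite set. Let $X'$ be a component through a point of this set. Then $\dim X'\ge\dim Z$, and a fiber of $X'\to Z$ has an isolated point. Hence the image of $X'$ has dimension $\dim X'$, and the claim follows.
\end{proof}

We call such an $X'$ a \emph{slice}. By (H1), $\deg X'\le\deg X$.

If a function $w$ is algebraic over a purely transcendental field $\CC(\bt)$, its \emph{equation} is the irreducible polynomial $\Phi$ with $\Phi(\bt,w)=0$. The next lemma is a form of Jelonek's bound for the non-properness set~\cite{Jel}.

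\begin{lemma}\label{lem:finite}
Let $X$ be an irreducible closed subvariety of an affine space. Let $\bt=(t_1,\ldots,t_k)$ be coordinates forming a transcendence basis of $\CC(X)$, and put $e:=[\CC(X):\CC(\bt)]$. Let $w$ be a general linear form, and let $c\in\CC[\bt]$ be the leading coefficient in $w$ of its equation on $X$. Then $\deg c\le\deg X-e$, and $X\to\Af^k$ is finite and surjective over $\{c\ne0\}$.
\end{lemma}

\begin{proof}
The equation has degree $e$ in $w$, since $w$ is a primitive element. Its total degree is at most $\deg X$ by (H2). This bounds $\deg c$.

As $q$ runs over the irreducible polynomials in $\CC[\bt]$, consider all extensions $v$ of the $q$-adic valuations to $\CC(X)$. Only finitely many of them are negative on some coordinate. For each of these, the linear forms with $v\ge0$ form a proper subspace. So $v(w)<0$, which forces $q\mid c$. Hence, for $q\nmid c$, every coordinate is integral over $\CC[\bt]_{(q)}$. The coefficients of its monic minimal polynomial therefore lie in $\bigcap_{q\nmid c}\CC[\bt]_{(q)}=\CC[\bt,1/c]$. This proves finiteness, and a finite dominant map is surjective.
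\end{proof}

\subsection{The variety of pairs}

\begin{notation}
List the $y_i^{(j)}$ with $j<h_i$ as $\varphi_1,\ldots,\varphi_r$ in order of increasing $j$. Thus $\varphi_k$ is a derivative of order at most $k-1$. Put $\psi_i:=y_i^{(h_i)}$. A sample $a$ is \emph{regular} if $Q(a)\neq0$ and $\partial\bs\varphi/\partial\bth$ has rank $r$ at $a$. By the Jacobian criterion, a general sample is regular.

Give $\Af^{N+s}$ the coordinates $(\bth,\bu,\tilde\bth)$. Let $\rho$ be the projection to $(\bth,\bu)$, and let $\Delta:=\{\tilde\bth=\bth\}$. For $A\in\cR$, let $\tilde A$ be the result of replacing $\bth$ by $\tilde\bth$, and put $\nabla A:=\tilde A-A$. Define
\[
W:=\{Q\tilde Q\neq0,\ \nabla\varphi_1=\cdots=\nabla\varphi_r=0\}.
\]
An irreducible component $T$ of $W$ is \emph{vertical} if $\rho(T)$ is not dense in $\Af^N$. A non-vertical component is \emph{true} if all $\nabla\psi_i$ vanish on it, and \emph{false} otherwise.
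\end{notation}

\begin{lemma}\label{lem:pairs}
\leavevmode
\begin{enumerate}[(i)]
\item If $T$ is true and $A\in\cE\cap\cR$, then $\nabla A$ vanishes on $T$, for all values of the higher derivatives of $u$.
\item Let $T$ be false, with $\nabla\psi_i|_T\ne0$. Then $\nabla\psi_i|_T$ is algebraic over $\CC(\bth,\bu)$. The constant term of its equation is a nonzero polynomial that vanishes on $\rho(T\cap\{\nabla\psi_i=0\})$.
\item If $\theta_i\notin\cE$, then $\nabla\theta_i|_T\ne0$ for some true $T$.
\item At a point of $W$ over a regular sample, the differentials of the $\nabla\varphi_k$ are independent, and the unique component through the point is not vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition~\ref{prop:known}, $A=A_1/A_2$, where $A_1,A_2$ are polynomials in $\bs\varphi,\bs\psi,u,u',\ldots$ and $A_2\neq0$ in $\cR$. On $T$ we have $\nabla A_1=\nabla A_2=0$, and so $A_2\nabla A=0$. Since $T$ is irreducible and not vertical, $\nabla A=0$ on $T$.

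(ii) The function $\psi_i$ is a root of a nonzero polynomial with coefficients in $\CC[\bs\varphi,\bu]$. On $T$, the function $\tilde\psi_i$ is a root of the same polynomial, which remains nonzero because $T$ is not vertical. So $\nabla\psi_i|_T$ is algebraic over $\CC(\bth,\bu)$. Since it is nonzero, its equation has a nonzero constant term, and this term vanishes wherever $\nabla\psi_i$ does on $T$.

(iii) Let $\Omega$ be an algebraic closure of $\CC(\bth,\bu)$. Since $\theta_i\notin\CC(\bs\varphi,\bs\psi,\bu)$, some automorphism $\sigma$ of $\Omega$ over this subfield moves $\theta_i$. Then $(\bth,\bu,\sigma\bth)$ is an $\Omega$-point of $W$ over the generic point of $\Af^N$, at which $\nabla\bs\psi=0$ and $\nabla\theta_i\neq0$. A component containing it is not vertical, and it is not false by (ii).

(iv) At such a point, $\partial(\nabla\bs\varphi)/\partial\bth$ has rank $r$. So $W$ is smooth there, and its projection to $(\tilde\bth,\bu)$ is a submersion. Hence $(\tilde\bth,\bu)$ is a regular sample at some nearby point of $W$. By symmetry, $\rho|_W$ is a submersion at that point.
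\end{proof}

\begin{lemma}\label{lem:reliable}
Let $a$ be a sample with $Q(a)\neq0$. Suppose that
\begin{enumerate}[(R1)]
\item every point of $W\setminus\Delta$ over $a$ at which $\nabla\bs\psi=0$ lies on a true component;
\item every true component $T\not\subset\Delta$ has a point over $a$ at which $\nabla\theta_i\ne0$ for all $i$ with $\nabla\theta_i|_T\neq0$.
\end{enumerate}
Then $a$ is reliable, and $S_{\bh'}(a)=S_{\bh+\bs1}(a)$ for all $\bh'>\bh$.
\end{lemma}

\begin{proof}
Let $\tilde\bth\in S_{\bh+\bs1}(a)$. By (R1) and Lemma~\ref{lem:pairs}(i), every element of $\cE\cap\cR$ takes the same value at $(\tilde\bth,\hat\bu)$ and at $a$. This applies to all $y_i^{(j)}$, so $S_{\bh'}(a)=S_{\bh+\bs1}(a)$. It also applies to the globally identifiable parameters, so they are accepted. By Lemma~\ref{lem:pairs}(iii) and (R2), no other parameter is accepted.
\end{proof}

\section{Probabilistic Criteria}\label{sec:crit}

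\subsection{A bound in terms of the prolonged model}

\begin{notation}[{cf.~\cite[Notation~4.1]{HOPY}}]
Let $\bh'>\bh$, and let $\bth^{\#}\subset\bth$ be nonempty. The space $V$ has as coordinates $\bth$, the $y_i^{(j)}$ with $j<h_i'$, and the derivatives of $\bx$ and $u$ that occur when these are computed by differentiating the equations of $\Sigma$. The relations among these elements of $\cR$ form a prime ideal $\cJ_{\bh'}\subset\CC[V]$, with zero set $Z_{\bh'}$. The space $V_{io}$ has the input and output coordinates of $V$, and $V_{\#}$ has these together with $\bth^{\#}$. Let $\pi_{\#}\colon V\to V_{\#}$ and $\pi\colon V_{\#}\to V_{io}$ be the projections, and put
\[
Z:=\overline{\pi_{\#}(Z_{\bh'})},\qquad Y:=\overline{\pi(Z)},\qquad D:=\deg Z_{\bh'} .
\]
We write $I(b)$ for the ideal of a point $b$.
\end{notation}

By~\cite[Theorem~3.16]{HOPY}, all parameters in $\bth^{\#}$ are globally identifiable if and only if the generic fiber of $Z\to Y$ is one point, that is, $Z\to Y$ is birational.

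\begin{theorem}\label{thm:geom}
For every nonempty $\bth^{\#}\subset\bth$, there is $P\in\CC[V_{\#}]$, not identically zero on $Z$, with
\[
\deg P\le\max(0,\,2D-3),
\]
such that the following are equivalent for every $b\in Z$ with $P(b)\ne0$:
\begin{enumerate}[(a)]
\item all parameters in $\bth^{\#}$ are globally identifiable;
\item $\bigl(\cJ_{\bh'}+I(\pi(b))\,\CC[V]\bigr)\cap\CC[V_{\#}]=I(b)$;
\item the ideal on the left-hand side of \textup{(b)} has $b$ as its only zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (c). If $D=1$, then all varieties and ideals involved are affine-linear, and $P=1$ works. Assume that $D\ge2$.

Choose coordinates $\bt$ of $V_{\#}$ that form a transcendence basis of $\CC(Z)$. If $\dim Z=\dim Y$, choose them among the coordinates of $V_{io}$. Let $X'$ be a slice of $Z_{\bh'}\to Z$. Lemma~\ref{lem:finite} applied to $X'$ gives $e\ge1$ and $c\in\CC[\bt]$ with $\deg c\le D-e$. Since $\CC[\bt]\subset\CC[Z]\subset\CC[X']$, both $X'\to Z$ and $Z\to\Af^{\dim Z}$ are finite over $\{c\ne0\}$. In particular, every point of $Z$ with $c\neq0$ lifts to $Z_{\bh'}$. Therefore,
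\begin{equation}\label{eq:lift}
\text{every $b'\in Z$ with $\pi(b')=\pi(b)$ and $c(b')\ne0$ is a zero of the ideal in (b).}
\end{equation}

Suppose that $\dim Z>\dim Y$, so that (a) is false. Take $P:=c$, which has degree at most $D-1\le2D-3$. The fiber of $Z\to Y$ through $b$ has positive dimension at $b$, so (c) is false by~\eqref{eq:lift}.

From now on, let $\dim Z=\dim Y$. Choose a linear form $w$ on $V_{\#}$ with $\CC(Z)=\CC(\bt,w)$. If (a) holds, choose it on $V_{io}$. Let $\Phi$ be its equation, so $\deg\Phi\le D$ by (H2). Put
\[
P:=c\quad\text{if }e=1,\qquad P:=c\cdot\frac{\partial\Phi}{\partial w}\quad\text{if }e\ge2 .
\]
Then $P|_Z\ne0$. The degree of $P$ is at most $D-1$ in the first case and at most $(D-2)+(D-1)$ in the second. We claim that
\begin{equation}\label{eq:kron}
\CC[Z][1/P]=\CC[\bt,w,1/P].
\end{equation}
The ring $R:=\CC[\bt,1/c]$ is factorial, and $\CC[Z][1/c]$ is integral over it. If $e=1$, the two rings coincide. In general, Gauss's lemma shows that $\Phi$ is a unit of $R$ times the monic minimal polynomial of $w$. The derivative of that polynomial at $w$ multiplies the integral closure of $R$ in $\CC(Z)$ into $R[w]$, by a classical theorem~\cite[Section~12.1]{HS}. This proves~\eqref{eq:kron}.

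If (a) holds, then $\bt$, $w$, and $P$ belong to $\CC[V_{io}]$. By~\eqref{eq:kron}, each coordinate $z$ of $V_{\#}$ satisfies $P^\nu z-A\in\cJ_{\bh'}$ for some $\nu$ and some $A\in\CC[V_{io}]$. So the ideal in (b) contains $z-z(b)$. It is a proper ideal by~\eqref{eq:lift}, and (b) follows.

Finally, suppose that (c) holds and (a) fails. Then $e\ge2$. By~\eqref{eq:kron}, the map $(\bt,w)$ is injective on $Z\cap\{P\ne0\}$. Since $\partial\Phi/\partial w\neq0$ at $b$, the implicit function theorem shows that $\bt$, and hence $\pi$, is injective on a Euclidean neighborhood $U\subset Z$ of $b$. Since $c\in\CC[V_{io}]$, statement (c) and~\eqref{eq:lift} show that $b$ is the only point of $Z$ over $\pi(b)$. The map $Z\to Y$ is finite, hence proper, over $\{c\ne0\}$. So all fibers over a Euclidean neighborhood of $\pi(b)$ lie in $U$ and have at most one point. Such a neighborhood is Zariski dense in $Y$, so (a) holds, a contradiction.
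\end{proof}

\subsection{A bound in terms of the size of the model}

Theorem~\ref{thm:geom} concerns one set $\bth^{\#}$ and one tuple $\bh'$, and its polynomial must still be pulled back to the sample space. The next theorem avoids these losses.

\begin{theorem}\label{thm:model}
Let $\Sigma$ be a model of degree at most $d$ with $s$ parameters, and let $\bh$ be admissible. There is a nonzero $P\in\CC[\bth,\bu]$ such that every sample $a$ with $P(a)\ne0$ is reliable and satisfies $S_{\bh'}(a)=S_{\bh+\bs1}(a)$ for all $\bh'>\bh$. It can be chosen as follows.
\begin{enumerate}[(i)]
\item If $\Sigma$ is polynomial, then $\deg P\le M(s,d)$, and also
\begin{equation}\label{eq:refined}
\deg P\le\max(s+1,\deg\psi_1,\ldots,\deg\psi_m)\cdot\prod_{k=1}^r\deg\varphi_k .
\end{equation}
\item If $\Sigma$ is arbitrary, then $\deg P\le2(s+2)B(s,d)$, and every sample with $P(a)\neq0$ is regular.
\end{enumerate}
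\end{theorem}

Part (i) needs a B\'ezout inequality that discards the diagonal. Let $\Delta$ be an affine subspace of codimension $s$ in $\Af^n$, where $n>s$. Let $\mathcal P$ be the blow-up of $\PP^n$ along the closure of $\Delta$, with hyperplane class $H$ and exceptional divisor $E$. A polynomial of degree at most $k$ that vanishes on $\Delta$ defines a section of $kH-E$. For an irreducible closed $T\subset\Af^n$ not contained in $\Delta$, with strict transform $\overline T\subset\mathcal P$, and for $l\le\dim T$, put
\[
\langle T;k_1,\ldots,k_l\rangle:=\overline T\cdot(k_1H-E)\cdots(k_lH-E)\cdot H^{\dim T-l}.
\]
For $l=0$, this is $\deg T$.

\begin{lemma}\label{lem:blowup}
Let all $k_j\ge2$. Then these numbers are nonnegative, and the following hold.
\begin{enumerate}[(i)]
\item $\langle T;k_1\rangle\ge(k_1-1)\deg T$.
\item If a polynomial $A$ of degree at most $k_1$ vanishes on $\Delta$, then
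\[
\sum_{T_1}\langle T_1;k_2,\ldots,k_l\rangle\le\langle T;k_1,\ldots,k_l\rangle,
\]
where $T_1$ runs over the components of $T\cap\{A=0\}$ not contained in $\Delta$.
\item $\langle\Af^n;k_0,\ldots,k_s\rangle=k_0\cdots k_s-1-\sum_{j=0}^s(k_j-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $H':=H-E$ is the pullback of a hyperplane under the projection $\mathcal P\to\PP^{s-1}$ from $\Delta$. Both $H$ and $H'$ are base point free, so their products are nonnegative on effective cycles. Since $kH-E=(k-1)H+H'$, we get nonnegativity and (i).

If $A|_T\neq0$, then the section defined by $A$ cuts out an effective divisor on $\overline T$ that contains every $\overline{T_1}$, and (ii) follows. If $A|_T=0$, then (ii) follows from $k_1H-E=H+\bigl((k_1-2)H+H'\bigr)$.

Finally, $H'^{\,i}H^{n-i}$ equals $1$ for $i<s$ and $0$ for $i\ge s$. Expanding $\prod_j\bigl((k_j-1)H+H'\bigr)$ gives (iii).
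\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}(i)]
To each component $T\ne\Delta$ of $W$ we attach a nonzero polynomial $P_T\in\CC[\bth,\bu]$.
\begin{itemize}
\item If $T$ is vertical, (H2) gives $P_T$ vanishing on $\rho(T)$ with $\deg P_T\le\deg T$.

\item If $T$ is false, choose $i$ with $\nabla\psi_i|_T\neq0$. Let $T_1$ run over the components of $T\cap\{\nabla\psi_i=0\}$ not contained in $\Delta$. By Lemma~\ref{lem:pairs}(ii), no $\rho(T_1)$ is dense. So (H2) gives $P_T$ vanishing on all of them with $\deg P_T\le\sum\deg T_1$.

\item If $T$ is true, let $I$ be the set of $i$ with $\nabla\theta_i|_T\neq0$. Choose a slice $T'$ of $T\to\Af^N$ such that $\nabla\theta_i|_{T'}\neq0$ for all $i\in I$. For each $i\in I$, the set $T'\cap\{\nabla\theta_i=0\}$ has dimension less than $N$ and degree at most $\deg T$. So a nonzero polynomial of degree at most $\deg T$ vanishes on its image. Let $P_T$ be the product of these polynomials and the polynomial $c$ given by Lemma~\ref{lem:finite} for $T'$. Then $\deg P_T\le(s+1)\deg T$.
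\end{itemize}
Put $P:=\prod_T P_T$. If $P(a)\neq0$, the first two items give (R1) and the third gives (R2). So Lemma~\ref{lem:reliable} applies.

It remains to bound the degree. In each case $\deg P_T\le\max(s+1,\deg\psi_1,\ldots,\deg\psi_m)\deg T$. Since $\sum\deg T\le\prod\deg\varphi_k$ by (H1), we obtain~\eqref{eq:refined}.

The derivation $\cL$ raises degrees by at most $d-1$. Hence $\deg\varphi_k\le\delta_{k-1}$ and $\deg\psi_i\le\delta_s$. Also $\delta_s-1\ge s+1$. So parts (i) and (ii) of Lemma~\ref{lem:blowup} give $\deg P_T\le\langle T;\delta_s\rangle$ in all three cases. Now start from $\Af^{N+s}$ and apply Lemma~\ref{lem:blowup}(ii) successively to $\nabla\varphi_1,\ldots,\nabla\varphi_r$ and then $s-r$ times to the zero polynomial. Together with part (iii), this gives
\[
\deg P\le\sum_{T\ne\Delta}\langle T;\delta_s\rangle\le\langle\Af^{N+s};\delta_0,\ldots,\delta_s\rangle=M(s,d).\qedhere
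\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}(ii)]
Say that a polynomial on $\Af^{N+s}$ has \emph{size at most $k$} if its total degree is at most $2k$ and its degree in $\tilde\bth$ is at most $k$.

\emph{Equations for $W$.} Extend $\cL$ by $\cL\tilde{\bs\mu}=0$ and $\cL\tilde\bx=\tilde{\bs F}/\tilde Q$. The derivation $Q\tilde Q\cL$ preserves polynomials. It raises the total degree by at most $2(d-1)$ and the degree in $\tilde\bth$ by at most $d-1$. Therefore
\[
R_{ij}:=(Q\tilde Q\cL)^j\bigl(Q\tilde G_i-\tilde QG_i\bigr)
\]
has size at most $\delta_j$ and total degree at most $2\delta_j-1$. By induction on $j$,
\[
R_{ij}\equiv(Q\tilde Q)^{j+1}\nabla y_i^{(j)}\pmod{\nabla y_i,\ldots,\nabla y_i^{(j-1)}}
\]
on $\{Q\tilde Q\neq0\}$. So the $R_{ij}$ with $j<h_i$ define $W$ in this open set. Moreover, on $W$,
\begin{equation}\label{eq:quot}
\nabla\psi_i=R_{ih_i}/(Q\tilde Q)^{h_i+1}.
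\end{equation}

On $\Delta\cap\{Q\neq0\}$, the Jacobian of these $r$ equations with respect to $\tilde\bth$ is an invertible triangular matrix times $\partial\bs\varphi/\partial\bth$. Let $J\in\CC[\bth,\bu]$ be a nonzero $r\times r$ minor of this Jacobian on $\Delta$. Every sample with $QJ\neq0$ is regular, and
\[
\deg(QJ)\le2\sum_{j=0}^s(\delta_j-1)<2B(s,d).
\]

\emph{Construction of $P$.} By Lemma~\ref{lem:pairs}(iv), each non-vertical component $T$ has dimension $N+s-r$. Using the same $s-r$ general hyperplanes for all $T$, choose slices $T'$ of $T\to\Af^N$ on which each nonzero $\nabla\theta_i|_T$ remains nonzero. We define a function $w_T$ on $T'$ and a polynomial $P_T$.
\begin{itemize}
\item If $T$ is false, let $w_T$ be one of the $\nabla\psi_i$ that is nonzero on $T$. Let $P_T$ be the constant term of its equation, which is the same on $T$ and on $T'$.
\item If $T$ is true, let $\Psi$ be the product of $Q\tilde Q$ and all $\nabla\theta_i$ that are nonzero on $T$. Embed $T'\cap\{\Psi\ne0\}$ as a closed subvariety of $\Af^{N+s+1}$ by adding the coordinate $1/\Psi$. Let $w_T$ and $P_T$ be the $w$ and $c$ of Lemma~\ref{lem:finite}.
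\end{itemize}
Put $P:=QJ\prod_T P_T$, and let $P(a)\ne0$. Parts (ii) and (iv) of Lemma~\ref{lem:pairs} give (R1), and Lemma~\ref{lem:finite} gives (R2). So Lemma~\ref{lem:reliable} applies.

\emph{The degree.} Each $w_T$ is a quotient of two polynomials of size at most $\delta_s$. This follows from~\eqref{eq:quot} for false $T$, and from $s+d\le\delta_s$ for true $T$. Let $\Phi_T$ be the equation of $w_T$, and let $n_T$ be its degree in $(\bth,\bu)$. Then $\deg P_T\le n_T$.

Take a general $\omega\in\CC$ and a general line $L\subset\Af^N$ with coordinate $\tau$. Embed $L\times\Af^s$ by the monomials $\tau^j$ and $\tau^j\tilde\theta_i$ with $0\le j\le2$. The closure of the image is $\PP^1\times\PP^s$ embedded by $\mathcal O(2,1)$, which has degree $2(s+1)$. Polynomials of size at most $k$ become polynomials of degree at most $k$. Consider the set defined there by the $R_{ij}$ with $j<h_i$ and the $s-r$ hyperplanes. The closures of the curves $C_T:=T'\cap\rho^{-1}(L)$ are unions of components of this set, and no two share a component. By (H1), in this embedding,
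\[
\sum_T\deg C_T\le2(s+1)\,\delta_0\cdots\delta_{s-1}.
\]
By generic smoothness, $\Phi_T(\bth,\bu,\omega)$ is squarefree of degree $n_T$, so it has $n_T$ distinct zeros on $L$. Since $T'$ dominates $\{\Phi_T=0\}$ and $\omega$, $L$ are general, each of these zeros is the image of an isolated point of $C_T\cap\{w_T=\omega\}$. Hence $n_T\le\delta_s\deg C_T$. Summing over $T$ and adding $\deg(QJ)$ gives $\deg P\le2(s+2)B(s,d)$.
\end{proof}

\begin{remark}
Suppose that $P(a)\neq0$, that $a$ is regular, and that $\theta_i$ is globally identifiable. Then $\tilde\theta_i-\hat\theta_i$ belongs to the ideal generated by the equations of $S_{\bh'}(a)$ in $\CC[\tilde\bth,1/Q(\tilde\bth,\hat\bu)]$, and not only to its radical. Indeed, by Lemma~\ref{lem:pairs}(iv), near each solution the $\nabla\varphi_k$ generate the ideal of a single component of $W$. This component is true: off $\Delta$ by (R1), and on $\Delta$ by Lemma~\ref{lem:pairs}(ii). So $\nabla\theta_i$ lies in that ideal by Lemma~\ref{lem:pairs}(i), and membership can be checked locally. Thus one Gr\"obner basis suffices to test all parameters.
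\end{remark}

\section{Optimality}\label{sec:opt}

\subsection{The bound in terms of the prolonged model}

\begin{theorem}\label{thm:geomsharp}
Let $D\ge2$. For Example~\ref{ex:quad} with $\bth^{\#}=\{x\}$ and any $\bh'>\bh$, we have $\deg Z_{\bh'}=D$. Every polynomial $P$ that is not identically zero on $Z$ and gives the equivalence in Theorem~\ref{thm:geom} has degree at least $2D-3$.
\end{theorem}

\begin{proof}
The linear relations $y_1=\mu_1$, $y_2=\mu_2$ and the vanishing of all derivatives identify both $Z_{\bh'}$ and $Z$ with the hypersurface of degree $D$ in $\Af^4$ defined by
\[
R:=\alpha x^2+\mu_2^{D-1}x-y_3 .
\]
We regard $P$ as a polynomial on this $\Af^4$. Put $S:=\alpha\cdot(2\alpha x+\mu_2^{D-1})$. It has degree $2D-3$ and is squarefree in $\CC[Z]=\CC[\mu_1,\mu_2,x]$. Statement (a) is false, while (c) holds on a dense subset of $Z\cap\{S=0\}$. Hence $P=A_1S+A_2R$ for some polynomials $A_1,A_2$, and $A_1\neq0$ because $P|_Z\neq0$.

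Choose such an expression with $\deg A_1$ minimal. The leading forms of $R$ and $S$ are
\[
x\bigl(\mu_1^{D-2}x+\mu_2^{D-1}\bigr)\quad\text{and}\quad\mu_1^{D-2}\bigl(2\mu_1^{D-2}x+\mu_2^{D-1}\bigr),
\]
which are coprime. If $\deg P<\deg(A_1S)$, then the leading forms of $A_1S$ and $A_2R$ cancel, so the leading form of $R$ divides that of $A_1$. Subtracting a multiple of $R$ from $A_1$ would then lower its degree. Therefore $\deg P\ge\deg(A_1S)\ge2D-3$.
\end{proof}

\subsection{The bound in terms of the size of the model}

\begin{theorem}\label{thm:modelsharp}
Let $s\ge1$ and $d\ge2$, and let $\eta$ be a general linear form in $\bx=(x_1,\ldots,x_s)$. Consider the polynomial model
\begin{equation}\label{eq:extremal}
x_i'=x_i^d\quad(1\le i\le s),\qquad y=\sum_{i=1}^s2^ix_i^d+\eta(\bx)+u\sum_{i=1}^s2^ix_i .
\end{equation}
The tuple $\bh=(s)$ is admissible, and all parameters are globally identifiable. Every nonzero polynomial that vanishes at all unreliable samples has degree at least $M(s,d)$.
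\end{theorem}

Put $z_i:=x_i^{d-1}$ and
\[
\ell_j:=\cL^j\Bigl(\sum_i2^ix_i\Bigr)=\kappa_j\sum_i2^ix_iz_i^j ,
\]
where $\kappa_j$ is a positive integer. Then $y=\ell_1+\eta+u\ell_0$, so
\begin{equation}\label{eq:yj}
y^{(j)}=\ell_{j+1}+\cL^j\eta+\sum_{k=0}^j\binom jk u^{(j-k)}\ell_k .
\end{equation}
As a polynomial in $\bx$, this has leading form $\ell_{j+1}$, of degree $\delta_j$. We first record two properties of these forms.

\begin{lemma}\label{lem:moments}
Let $\epsilon\in\{0,1\}$.
\begin{enumerate}[(i)]
\item The forms $\ell_\epsilon,\ldots,\ell_{\epsilon+s-1}$ have no common zero other than $0$. Hence they define a finite map $\Af^s\to\Af^s$.
\item The forms $\ell_\epsilon,\ldots,\ell_{\epsilon+s}$ generate $\CC(\bx)$. Hence their common level set through a general point is that point, with its reduced structure.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bx\in\CC^s$ and $z\neq0$, put $\nu_{\bx}(z):=\sum_{i:\,z_i=z}2^ix_i$. Then $\ell_j(\bx)=\kappa_j\sum_z\nu_{\bx}(z)z^j$. If $z$ occurs among the $z_i$, then $\nu_{\bx}(z)\neq0$: the $x_i$ in the sum have the same absolute value, and the largest power of $2$ exceeds the sum of the others. At a common zero of the forms in (i), the Vandermonde determinant gives $\nu_{\bx}=0$, and so $\bx=0$.

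In the same way, the values $\ell_j(\bx)$ for all $j\ge\epsilon$ determine $\nu_{\bx}$. If the support of $\nu_{\bx}$ has $s$ points, then $\nu_{\bx}$ determines $\bx$. Indeed, a point $z$ of the support belongs to the unique $i$ with $|\nu_{\bx}(z)|=2^i|z|^{1/(d-1)}$, and then $x_i=2^{-i}\nu_{\bx}(z)$. By Hilbert's basis theorem, finitely many of the $\ell_j$ with $j\ge\epsilon$ therefore define a generically injective map, so they generate $\CC(\bx)$. By (i), the tuple $(s)$ is admissible for the model $x_i'=x_i^d$, $y=\ell_\epsilon$. Proposition~\ref{prop:known}(ii) now gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modelsharp}]
By~\eqref{eq:yj} and Lemma~\ref{lem:moments}(i), the leading forms of $y,\ldots,y^{(s-1)}$ generate an ideal containing all monomials in $\bx$ of large degree. By induction on the degree in $\bx$, the map
\begin{equation}\label{eq:finitemap}
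(\bx,\bu,\eta)\mapsto(y,\ldots,y^{(s-1)},\bu,\eta)
\end{equation}
is finite. In particular, $(s)$ is admissible.

Let $\mathcal W$ be the blow-up of the space of pairs $(\bx,\tilde\bx)$ along the diagonal, with exceptional divisor $E$. For a polynomial $A$, let $[A]$ denote $\nabla A$ divided by a local equation of $E$. At the point of $E$ given by $\bx$ and a direction $\bs\xi$, the function $[A]$ vanishes if and only if $dA_{\bx}(\bs\xi)=0$. Define a scheme
\[
\Gamma:=\bigl\{[y]=[y']=\cdots=[y^{(s)}]=0\bigr\}\subset\mathcal W\times\Af^{s+1},
\]
where the last factor has the coordinates $\bu$. Let $\rho\colon\Gamma\to\Af^N$ be the projection to $(\bx,\bu)$. We will find $M(s,d)$ points of $\Gamma$, away from $E$, over distinct points of a line in $\Af^N$.

\smallskip
\emph{Step 1: for $1\le k\le s+1$, the set $C_k:=\{[\ell_0]=\cdots=[\ell_{k-1}]=0\}\subset\mathcal W$ has dimension at most $2s-k$.}

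Away from $E$, this follows from Lemma~\ref{lem:moments}(i) if $k\le s$. If $k=s+1$, the projection of $C_k\setminus E$ to $\bx$ has finite fibers, and it is not dominant by Lemma~\ref{lem:moments}(ii).

On $E$, the equations are $\sum_i2^i\xi_iz_i^j=0$ for $j<k$. The points $\bx$ at which the $z_i$ take exactly $l$ distinct values form a set of dimension $l$. Over this set, the linear system for $\bs\xi$ has rank $\min(l,k)$. Its projective solutions therefore form a set of dimension at most
\[
l+s-1-\min(l,k)\le\max(s-1,\,2s-1-k)\le2s-k .
\]

\smallskip
\emph{Step 2: the open subscheme $\Gamma^\circ:=\Gamma\cap\{\nabla\ell_0\neq0\}$ is smooth and irreducible of dimension $N-1$, and $\dim(\Gamma\setminus\Gamma^\circ)\le N-2$.}

Where $[\ell_0]\ne0$, formula~\eqref{eq:yj} shows that the equations of $\Gamma$ determine $u,u',\ldots,u^{(s)}$ one after another. So this part of $\Gamma$ is the graph of a regular map on an open subset of $\mathcal W$. It is smooth and irreducible of dimension $2s=N-1$. Removing its intersection with $E$, which has dimension $N-2$, leaves $\Gamma^\circ$.

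At every point of $\mathcal W$, some linear form $\eta$ has $[\eta]\neq0$. So, for general $\eta$, the function $[\ell_1+\eta]$ vanishes identically on no component of any $C_k$. Now consider the points of $\Gamma$ with $[\ell_0]=0$, and stratify them by the largest $k\le s+1$ such that the point lies over $C_k$. The equation $[y]=0$ reads $[\ell_1+\eta]=0$. So the image of the $k$th stratum in $\mathcal W$ has dimension at most $2s-k-1$, by Step~1. The equations $[y^{(j)}]=0$ with $k\le j\le s$ determine $u,\ldots,u^{(s-k)}$ and leave $k$ coordinates free. Hence the stratum has dimension at most $2s-1=N-2$.

In particular, $\rho(\Gamma)$ is not dense, so $S_{(s+1)}(a)$ is one point for a general sample $a$. A general sample is reliable by Theorem~\ref{thm:model}, so all parameters are globally identifiable. It follows that every point of $\rho(\Gamma^\circ)$ is unreliable.

\smallskip
\emph{Step 3: $\rho$ is injective on a dense open subset of $\Gamma^\circ$.}

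A triple $(\bx,\tilde\bx,\eta)$ with $\nabla\ell_0\ne0$ determines $\bu$ as in Step~2. For these $\bu$ and $\eta$, let $\lambda(\bx,\tilde\bx,\eta)$ be the length of the fiber of $(y,\ldots,y^{(s)})$ through $\bx$. The fiber contains $\bx$ and $\tilde\bx$, so $\lambda\ge2$. Since~\eqref{eq:finitemap} is finite, $\lambda$ is upper semicontinuous. It thus suffices to find one triple with $\lambda=2$.

Take $\eta=0$, and consider $\Lambda:=(\ell_0,\ldots,\ell_{s+1})\colon\Af^s\to\Af^{s+2}$. By~\eqref{eq:yj}, the functions $y,\ldots,y^{(s)}$ are $s+1$ independent linear forms in $\ell_0,\ldots,\ell_{s+1}$. So the fiber is the scheme-theoretic preimage under $\Lambda$ of the line through $\Lambda(\bx)$ and $\Lambda(\tilde\bx)$. By Lemma~\ref{lem:moments}, $\Lambda$ is finite and birational onto its image. The image has codimension two. It lies in no hyperplane, because $1,\ell_0,\ldots,\ell_{s+1}$ have distinct degrees.

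The trisecant lemma states that a general secant line of an irreducible nondegenerate complex projective variety of codimension at least two meets it in exactly two reduced points. (It follows from the general position theorem~\cite[Chapter~III, \S1]{ACGH}, applied to a general curve section.) Hence $\lambda(\bx,\tilde\bx,0)=2$ for general $\bx$ and $\tilde\bx$.

\smallskip
\emph{Step 4: counting on a line.}

Let $P\ne0$ vanish at all unreliable samples. Choose a general $\bs v\in\CC^s$, then a general $(\bx_0,\hat\bu)\in\Af^N$, and put
\[
L:=\{(\bx_0+\tau\bs v,\hat\bu)\mid\tau\in\CC\}.
\]
Then $P|_L\ne0$. Being a general translate of a fixed line, $L$ misses any given subset of dimension at most $N-2$. By Steps~2 and~3, the scheme $\rho^{-1}(L)$ lies in $\Gamma^\circ$ and maps injectively to $L$. It is finite and reduced by Kleiman's transversality theorem~\cite{Kle}, applied to the group of translations.

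The polynomials
\begin{equation}\label{eq:online}
y^{(j)}(\tilde\bx,\hat\bu)-y^{(j)}(\bx_0+\tau\bs v,\hat\bu),\qquad0\le j\le s,
\end{equation}
in $(\tau,\tilde\bx)\in\Af^{s+1}$ have degrees $\delta_j$ and vanish on the line $\tilde\bx=\bx_0+\tau\bs v$. They define sections of $\delta_jH-E$ on the blow-up of $\PP^{s+1}$ along this line. Over $\Af^{s+1}$, the zero scheme of these sections is $\rho^{-1}(L)$.

We check that the sections have no common zero at infinity. The leading forms of~\eqref{eq:online} are $\ell_{j+1}(\tilde\bx)-\ell_{j+1}(\tau\bs v)$. By Lemma~\ref{lem:moments}(i), they have no projective zero with $\tau=0$. By Lemma~\ref{lem:moments}(ii), for $\tau=1$ they define the reduced point $\tilde\bx=\bs v$, which is the point at infinity of the blown-up line. So the differentials of the homogenized equations have rank $s$ at this point, and the equations generate the ideal of the line near it. Hence the sections have no common zero above it.

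By Lemma~\ref{lem:blowup}(iii), $\rho^{-1}(L)$ consists of exactly $M(s,d)$ points. Their images are distinct unreliable samples on $L$, so $\deg P\ge M(s,d)$.
\end{proof}

\subsection{The range of the random integers}

A hypersurface of large degree may contain few integer points. So Theorem~\ref{thm:modelsharp} alone does not exclude sampling from a small range, and we need a separate argument.

\begin{theorem}\label{thm:integers}
Let $n\ge2$, and let the coordinates of the sample be independent and uniform in $\{1,\ldots,K\}$, where $K\ge n^2$. In each of the following quadratic models, all parameters are globally identifiable, but the test accepts all of them with probability at most $n(n+1)K/n!$.
\begin{enumerate}[(i)]
\item The model $x_i'=x_i^2$ $(1\le i\le n)$, $y_1=\sum x_i$, $y_2=\sum ix_i$, where $s=n$, with the admissible tuple $\bh=(n,0)$ and $\bh'=\bh+\bs1$.
\item The model $x_i'=\mu_ix_i$ $(1\le i\le n)$, $y_1=\sum x_i$, $y_2=\sum i\mu_i$, where $s=2n$, with any $\bh'$, even one that depends on the sample.
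\end{enumerate}
\end{theorem}

\begin{proof}
In (i), $y_1^{(j)}=j!\sum x_i^{j+1}$. So $(n,0)$ is admissible, and $\cE$ contains all symmetric functions of $\bx$. It also contains $y_2$, which no nontrivial permutation fixes. By Galois theory, it contains every $x_i$.

In (ii), $y_1^{(j)}=\sum\mu_i^jx_i$. This sequence satisfies the linear recurrence with characteristic roots $\mu_1,\ldots,\mu_n$, and its $n\times n$ Hankel matrix is nonsingular. So $\cE$ contains the symmetric functions of $\bs\mu$. As before, it contains every $\mu_i$, and a Vandermonde system then gives every $x_i$.

In (i), the data used by the test depend only on $\hat y_2$ and the multiset of the $\hat x_i$. In (ii), they depend only on $\hat y_2$ and the multiset of the pairs $(\hat\mu_i,\hat x_i)$. If all parameters are accepted, then $\hat\bth$ is determined by this value and this multiset. The value $\hat y_2$ has at most $n(n+1)K/2$ possibilities. The elements of the multiset come from a set of size $q$, where $q=K$ in (i) and $q=K^2$ in (ii). Since $q\ge n^2$, the number of multisets is
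\[
\binom{q+n-1}{n}=\frac{q^n}{n!}\prod_{j<n}\Bigl(1+\frac jq\Bigr)\le\frac{2q^n}{n!}.
\]
Dividing by the number $q^n$ of all parameter vectors gives the bound.
\end{proof}

For example, take model (ii) with $n=25$ and sample $64$-bit integers. The test is then wrong with probability greater than $0.999$, however many derivatives it uses.

\section{Algorithm}\label{sec:alg}

The following is~\cite[Algorithm~1]{HOPY} with a new sampling range, a single sample, and no assumption of local identifiability.

\begin{algorithm}\label{alg}
\leavevmode
\begin{description}
\item[In] a model $\Sigma$ of degree at most $d$ with $s$ parameters, and $p\in(0,1)$.
\item[Out] a subset $\bth^g\subset\bth$.
\end{description}
\begin{enumerate}[1.]
\item {[Sample]} Set $K:=\lceil B(s,d)/(1-p)\rceil$ if $\Sigma$ is polynomial, and $K:=\lceil2(s+2)B(s,d)/(1-p)\rceil$ otherwise. Draw $a$ uniformly from $\{1,\ldots,K\}^N$. If $Q(a)=0$, return $\varnothing$.
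\item {[Truncate]} Set $\bh:=\bs0$. For $i=1,\ldots,m$, increment $h_i$ for as long as $h_1+\cdots+h_m<s$ and the $\bth$-gradient of $y_i^{(h_i)}$ at $a$ is outside the span of the $\bth$-gradients at $a$ of all $y_k^{(j)}$ with $j<h_k$.
\item {[Test]} Return the set of $\theta_i$ for which the system $\tilde\bth\in S_{\bh+\bs1}(a)$, $\tilde\theta_i\ne\hat\theta_i$ has no solution.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:correct}
With probability at least $p$, Algorithm~\ref{alg} returns the set of all globally identifiable parameters of $\Sigma$.
\end{theorem}

\begin{proof}
Let $\bh$ be the tuple obtained by running Step~2 at the generic point. It is admissible by the Jacobian criterion. If $a$ is regular for this $\bh$, then Step~2 at $a$ makes the same decisions: the chosen gradients remain independent, and ranks cannot increase under specialization. So the output is correct if $a$ is regular and reliable.

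For a polynomial model, $\partial\bs\varphi/\partial\bth$ has a nonzero $r\times r$ minor of degree at most $\sum_{j<s}(\delta_j-1)$. Its product with the polynomial of Theorem~\ref{thm:model}(i) has degree less than $B(s,d)$. For any other model, take the polynomial of Theorem~\ref{thm:model}(ii). In both cases, we have a nonzero polynomial of degree at most $(1-p)K$ outside whose zeros the output is correct. By the DeMillo--Lipton--Schwartz--Zippel lemma~\cite{Sch}, it vanishes at $a$ with probability at most $1-p$.
\end{proof}

For quadratic polynomial models and fixed $p$, Theorems~\ref{thm:correct} and~\ref{thm:integers}(i) show that the sampling test needs, in the worst case, $\log_2s!+O(\log s)$ bits per coordinate. By comparison, on model~\eqref{eq:extremal} the truncated system of~\cite[Algorithm~1]{HOPY} contains $s^2$ state equations of degree $d$, so that algorithm uses more than $s^2\log_2d$ bits.

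\begin{example}
Once $\bh$ is known, \eqref{eq:refined} can be much smaller than the worst-case bound. The reaction network in~\cite[Example~6.1]{HOPY} has $s=12$, cubic right-hand sides, and two linear outputs. The computation reported there gives $\bh=(6,6)$. Here $\deg y_i^{(j)}\le2j+1$, so
\[
\deg P\le13\cdot(1\cdot3\cdot5\cdot7\cdot9\cdot11)^2<1.5\cdot10^9 .
\]
A range of $3\cdot10^{11}$ therefore makes the error probability of the test at most $0.005$. The range used in~\cite{HOPY} for the same guarantee is about $4.9\cdot10^{20}$.
\end{example}

\end{document}
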